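\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\begin{document}
\title{The Vandermonde map can be inverted in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a deterministic algorithm that finds $n$ numbers in an interval whose first $d$ power sums are within $\eps$ of prescribed rational values, or shows that there is no exact solution. Its running time is polynomial in $d$, $\log n$, $\log(1/\eps)$ and the size of the data. A refinement uses a number of arithmetic operations polynomial in $d$, $\log n$ and $\log\log(1/\eps)$, with no assumption on conditioning. Hence membership of a rational point in the image of the Vandermonde map can be decided exactly in polynomial time in the unit-cost model. This supplies, for every $d$, the membership test called for in the moment problem of Rubinstein and Sarnak. We also prove a \L ojasiewicz inequality for Vandermonde varieties with optimal exponent and an absolute constant, and we show that membership in the limit Vandermonde cell is decidable.
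\end{abstract}
\maketitle

\section{Introduction}
This paper is about the following inverse problem. Given numbers $c_1,\dots,c_d$ and a size $n$, is there a real symmetric $n\times n$ matrix $X$, with spectrum in a given interval, such that
\[\tr(X)=c_1,\quad \tr(X^2)=c_2,\quad\dots,\quad\tr(X^d)=c_d\,?\]
If so, can we find one, and which values can its eigenvalues take?

The traces are the power sums $p_k(x)=x_1^k+\dots+x_n^k$ of the eigenvalues, so we are asking to invert the \emph{Vandermonde map} $\nu_{n,d}=(p_1,\dots,p_d)$. After an affine change of variable the interval is $[0,1]$, and the first question is whether $c$ lies in
\[\A_{n,d}:=\nu_{n,d}([0,1]^n).\]
The whole real line is covered as well, because $p_2$ bounds the eigenvalues. By Newton's identities, it is the same to ask whether given leading coefficients extend to a real-rooted polynomial of degree $n$. It is also the existence problem for quadrature rules with $n$ equal weights.

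If the eigenvalues could have arbitrary nonnegative real multiplicities, this would be the classical truncated moment problem, which is convex. Integer multiplicities destroy convexity. For example, a positive semidefinite matrix with traces $1,\frac25,\frac4{25}$ would give equality in $p_2^2\le p_1p_3$, so it would have the eigenvalue $\frac25$ with multiplicity $\frac52$. In general one has to find about $d/2$ integer multiplicities and to solve a polynomial system of B\'ezout number $d!$ at the same time.

We show that this can be done in polynomial time, with $d$ part of the input and $n$ written in binary.

\subsection{Previous work and main results in detail}
Real-rooted extensions of polynomials were studied by Meiman \cite{Mei}, and the geometry of the Vandermonde map by Ursell, Arnold, Givental and Kostov \cite{Urs,Arn,Giv,Kos}. Acevedo, Blekherman, Debus and Riener \cite{ABDR} considered the \emph{Vandermonde cell} $\Pi_{n,d}=\{c:(1,c)\in\A_{n,d}\}$ and the closure $\Pi_d$ of $\bigcup_n\Pi_{n,d}$. They proved that $\Pi_{n,d}$ is a curved cyclic polytope, as observed experimentally in \cite{MSW}, that $\Pi_d$ is not semialgebraic for $d\ge3$, and that polynomial inequalities on products of copies of $\Pi_3$ are undecidable. Debus and Schabert \cite{DS} proved undecidability on the single cell $\Pi_{23}$.

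The inverse problem arose in work of Rubinstein and Sarnak on computing root numbers and counting zeros of $L$-functions. They asked which spectra an orthogonal matrix can have, given the traces of its first $d$ powers, and proposed a strategy that requires an efficient membership test for $\A_{n,d}$. (We know their work only through \cite[Section 1]{BCW} and the abstract of \cite{Sar}.) Bik, Czapli\'nski and Wageringel \cite{BCW} gave such a test for $d=3$. For general $d$, the degree principle \cite{Tim,Rie} reduces membership to $n^{O(d)}$ polynomial systems, each solvable with $d^{O(d)}$ operations. Diakonikolas, Kane and Stewart \cite{DKS} refined this approach in order to learn Poisson binomial distributions. To our knowledge, all earlier bounds for general $n$ are exponential in $d$, also for approximate solutions.

Like \cite{ABDR}, we allow arbitrary integer exponents $1\le\alpha_1<\dots<\alpha_d$. We write
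\[\nu_{n,\alpha}=(p_{\alpha_1},\dots,p_{\alpha_d}),\qquad \W_n=\{0\le x_1\le\dots\le x_n\le1\},\qquad\A_{n,\alpha}=\nu_{n,\alpha}(\W_n).\]
Norms and distances refer to the maximum norm. The integer $n$ is always given in binary, and a point of $\W_n$ is written as a list of values with multiplicities.

\begin{restate}{Theorem \ref{thm:invert}}
Given $n$, $\alpha$, $c\in\Q^d$ and a rational $\eps>0$, one can find $x\in\W_n$ with $\|\nu_{n,\alpha}(x)-c\|\le\eps$, or correctly report that $c\notin\A_{n,\alpha}$, in deterministic time polynomial in $\alpha_d$ and the bit size of the input.
\end{restate}

An approximate solution is always close to an exact one, if one exists. Let $V(c)=\W_n\cap\nu_{n,\alpha}^{-1}(c)$ be the \emph{Vandermonde variety} of $c$.

\begin{restate}{Theorem \ref{thm:error}}
For $c\in\A_{n,\alpha}$ the set $V(c)$ is connected, and for every $y\in\W_n$ there is $x\in V(c)$ with
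\[\frac1n\sum_{i=1}^n|x_i-y_i|\le22\left(\frac{\|\nu_{n,\alpha}(y)-c\|}{n}\right)^{1/\alpha_d}.\]
\end{restate}

Connectedness is known in the settings of \cite{Kos,ABDR}; the new part is the inequality. It shows that the range of the $i$-th eigenvalue, given the traces, can be computed to any precision in polynomial time (Corollary \ref{cor:range}).

To decide membership exactly with the known separation bounds, we need exponentially many digits. We obtain them by an iteration that converges quadratically, even at singular points of the map. In the \emph{unit-cost model}, each of $+,-,\times,/$ and each comparison of real numbers is one operation.

\begin{restate}{Theorem \ref{thm:loglog}}
Given $n$, $c\in\R^d$ and a positive integer $N$, one can find $x\in\W_n$ with $\|\nu_{n,d}(x)-c\|\le2^{-N}$, or correctly report that $c\notin\A_{n,d}$, with a number of operations polynomial in $d$, $\log n$ and $\log N$.
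\end{restate}

\begin{restate}{Theorem \ref{thm:exact}}
For $c\in\Q^d$ of bit size $L$, whether $c\in\A_{n,d}$ can be decided with a number of operations polynomial in $d$, $\log n$ and $L$. On a Turing machine it can be decided in time $d^{O(d)}(L+\log n)^{O(1)}$.
\end{restate}

For $n=d$, Theorem \ref{thm:loglog} is a statement about finding the roots of one polynomial, where such a bound is due to Renegar \cite{Ren}. We do not know whether exact membership can be decided with polynomially many \emph{bit} operations when $d$ varies.

Finally, the logarithmic dependence on $n$ lets us pass to the limit cell.

\begin{restate}{Theorem \ref{thm:limit}}
Given $c\in\Q^{d-1}$ of bit size $L$ and a rational $\eps>0$, one can find a point of $\bigcup_n\Pi_{n,d}$ within $\eps$ of $c$, or correctly report that $c\notin\Pi_d$, in polynomial time. Whether $c\in\Pi_d$ can be decided in time $d^{O(d^2)}L^{O(1)}$.
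\end{restate}

The proofs rest on one combinatorial algorithm. We draw a point of $\W_n$ as a staircase in a fine grid. The power sums become linear functions on a non-convex set of staircases (Section \ref{sec:stairs}). A pivoting method solves the resulting problem in time polynomial in the size of the grid, and a reweighting scheme makes the dependence on the grid logarithmic (Section \ref{sec:algo}). Several ingredients are borrowed. Comparing moments by counting sign changes is the basic tool of the theory of Chebyshev systems \cite{KS}; see \cite{WY} for related moment comparison inequalities with real weights. The pivoting is modelled on the parametric simplex method \cite{GS}, and the reweighting is a deterministic form of Clarkson's method for linear programming \cite{Cla}.

\section{Staircases}\label{sec:stairs}
In this section we set up the discrete problem and describe its solutions. Let $P\subseteq[n]\times[M]$ be a set of \emph{squares}, the square $(i,j)$ lying in row $i$ and column $j$. For $e=(i,j)$ and $f=(i',j')$ we write
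\[e\le f\ \text{ if } i\ge i' \text{ and } j\le j',\qquad e\prec f\ \text{ if } i<i'\text{ and }j<j'.\]
The words comparable, minimal and maximal refer to $\le$. Two squares are incomparable exactly when one precedes the other in $\prec$. For sets of squares, $R\prec R'$ means that $e\prec f$ for all $e\in R$ and $f\in R'$.

\begin{definition}
A \emph{filling} is a function $z:P\to[0,1]$ such that $e<f$ and $z(f)>0$ imply $z(e)=1$. Vectors $v_e\in\R^d$, $e\in P$, form a \emph{Markov system} if for all $k\le d$ and $e_1\prec\dots\prec e_k$ the top $k\times k$ minor of $(v_{e_1},\dots,v_{e_k})$ is positive. For $u:P\to\R$ we put $F(u)=\sum_eu(e)v_e$, with coordinates $F_1(u),\dots,F_d(u)$.
\end{definition}

One should think of row $i$ as filled from the left up to the position $x_i$. We fix a Markov system and $c\in\R^d$, and look for a filling with $F(z)=c$.

\begin{definition}
Let $z$ be a filling. A square $e$ has \emph{type $+$} if $z(e)<1$, and \emph{type $-$} if $z(e)>0$. The \emph{$+$corners} are the minimal squares of type $+$, and the \emph{$-$corners} are the maximal squares of type $-$. For a sign $\sigma$, a \emph{$(k,\sigma)$-chain} is a sequence $e_1\prec\dots\prec e_k$ in which $e_l$ has type $(-1)^{k-l}\sigma$. It is a \emph{corner chain} if each $e_l$ is a corner of that type.

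The filling $z$ is \emph{terminal} if it has no $(d+1,-)$-chain, and no $(k,\sigma)$-chain with $k\le d$ and $\sigma(c_k-F_k(z))>0$.
\end{definition}

A square with $0<z(e)<1$ is a corner of both types. Corners of one type are totally ordered by $\prec$. A chain of length $r$ contains $(k,+)$- and $(k,-)$-chains for every $k<r$. So if a terminal filling $z$ has an $(r,\tau)$-chain, then $r\le d+1$ and
\begin{equation}\label{eq:terminal}
F_k(z)=c_k\ \text{ for }k<r,\qquad \tau(c_r-F_r(z))\le0\ \text{ if } r\le d.
\end{equation}

A \emph{cut} is a line between two consecutive rows or two consecutive columns. A set of cuts divides the grid into rectangles, called its \emph{blocks}. We assume that $P$ is a union of blocks of a set $S_0$ of cuts, and put $D=d+|S_0|+1$.

\begin{proposition}\label{prop:terminal}
Let $z$ be a terminal filling.
\begin{enumerate}
\item[(a)] If $F(z')=c$ for some filling $z'$, then $F(z)=c$.
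\item[(b)] The filling $z$ has at most $6D$ corners. Let $H$ be the set of at most $24D$ cuts that border a corner. Then $z$ is constant on every rectangle in $P$ through which no cut of $H$ passes.
\end{enumerate}
\end{proposition}

Call $u:P\to\R$ \emph{separated} if $u(e)>0>u(f)$ implies that $e$ and $f$ are incomparable. List the support of such a function in an order extending $\prec$, and split the list into maximal segments of constant sign. These are the \emph{runs} $R_1,\dots,R_r$ of $u$. Squares in consecutive runs are incomparable, so $R_1\prec\dots\prec R_r$. In particular, comparable squares of the support lie in the same run. The \emph{last sign} of $u$ is its sign on $R_r$.

\begin{lemma}\label{lem:sign}
Let $u\ne0$ be separated, with $r\le d$ runs and last sign $\tau$. If $F_k(u)=0$ for $k<r$, then $\tau F_r(u)>0$.
\end{lemma}
\begin{proof}
Put $g_l=\sum_{e\in R_l}|u(e)|v_e$. By multilinearity the top minors of $(g_1,\dots,g_r)$ and $(g_1,\dots,g_{r-1})$ are positive. The first does not change when $g_r$ is replaced by $\tau F(u)=g_r-g_{r-1}+\cdots$. So it equals $\tau F_r(u)$ times the second.
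\end{proof}

For $k\le d+1$ and $e_1\prec\dots\prec e_k$, there is $u\neq0$ supported on these squares with $F_1(u)=\dots=F_{k-1}(u)=0$. By Lemma \ref{lem:sign} it has $k$ runs, so its values strictly alternate in sign. If $k\le d$, then $F_k(u)$ has the sign of $u(e_k)$. We call $u$ an \emph{alternating vector}.

\begin{lemma}\label{lem:corners}
Let $z$ be a filling.
\begin{enumerate}
\item[(a)] Every $(k,\sigma)$-chain becomes a corner chain when each square is replaced by a suitable comparable square.
\item[(b)] Change $z$ on each square of a corner chain in the direction of its type in the chain, staying in $[0,1]$. The result is a filling.
\item[(c)] If $z'\ne z$ is a filling, then $u=z'-z$ is separated, and each run contains a corner of $z$ whose type is the sign of the run. If $u$ has $r$ runs and last sign $\tau$, then $z$ has an $(r,\tau)$-chain and $z'$ has an $(r,-\tau)$-chain.
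\end{enumerate}
\end{lemma}
\begin{proof}
(a) We replace one square at a time. By symmetry consider a square $e$ used with type $+$, a neighbour $f$ in the chain, and a $+$corner $a\le e$. We do not have $f\le a$, as $f\not\le e$. We do not have $a<f$, as $z(a)<1$ and $z(f)>0$. So $a$ and $f$ are incomparable. Since $a$ and $e$ are comparable, $f$ does not lie between them in $\prec$. Thus $a$ can replace $e$.

(b) Let $z'$ be the result, and suppose $e<f$, $z'(e)<1$ and $z'(f)>0$. If $z(f)>0$, then $z(e)=1$ and $e$ is not a $-$corner, so $z'(e)=1$, a contradiction. If $z(f)=0$, then $f$ is a $+$corner in the chain. Hence $z(e)=1$, and $e$ is in the chain too. This contradicts $e<f$.

(c) Let $u(e)>0>u(f)$. Then $z(e)<1$ and $z(f)>0$ exclude $e<f$, while $z'(f)<1$ and $z'(e)>0$ exclude $f<e$. So $u$ is separated. If $u(e)>0$ and $a\le e$ is a $+$corner of $z$, then $a=e$ or $z'(a)=1$. So $u(a)>0$, and $a$ lies in the run of $e$. Negative runs are symmetric. Choosing one square from each run gives the chains.
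\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:terminal}]
(a) Suppose $z'-z\ne0$ has $r$ runs and last sign $\tau$. Then $z$ has an $(r,\tau)$-chain. For $r\le d$, \eqref{eq:terminal} contradicts Lemma \ref{lem:sign}. So $r=d+1$, and \eqref{eq:terminal} gives $F(z)=c$.

(b) Let $a_1\prec\dots\prec a_m$ be the $+$corners, and consider the $\lfloor(m-1)/3\rfloor$ quadruples $(a_{3l+1},\dots,a_{3l+4})$. In all but at most $|S_0|$ of them, the two middle squares $(i,j)\prec(i',j')$ lie in one block of $S_0$. Then $(i',j)$ belongs to $P$, satisfies $z(i',j)=1$, and lies between $a_{3l+1}$ and $a_{3l+4}$ in $\prec$. If this happens $g$ times, we obtain a chain of length $2g+1$, so $g\le d/2$. Hence $m\le3D$. The $-$corners are symmetric.

A square has type $+$ exactly when it is $\ge$ some $+$corner, and type $-$ exactly when it is $\le$ some $-$corner. Two squares not separated by $H$ compare in the same way with every corner, so they have the same types. If they have both types, they are corners, and hence equal.
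\end{proof}

\section{Computing terminal fillings}\label{sec:algo}
Our aim in this section is the following theorem. The set $P$ is given by $S_0$ and a list of blocks. The Markov system is given by an oracle which returns $\sum_{e\in B}v_e$ for a rectangle $B\subseteq P$.

\begin{theorem}\label{thm:stairs}
A terminal filling exists. It can be computed, as a list of rectangles with their values, using a number of oracle calls and operations polynomial in $D$ and $\log(nM)$. For rational data, all intermediate numbers have bit size polynomial in these parameters and in the sizes of $c$ and of the oracle's answers.
\end{theorem}

\subsection{Small grids}
\begin{lemma}\label{lem:pivot}
If the vectors $v_e$ are listed explicitly, a terminal filling can be computed with a number of operations polynomial in $d$ and $|P|$. For rational data the bit sizes stay polynomial.
\end{lemma}
\begin{proof}
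We start from $z=0$ and go through stages $k=1,\dots,d$. At the beginning of stage $k$ we have $F_j(z)=c_j$ for $j<k$, and $z$ has no $(k,-)$-chain. If $F_k(z)>c_k$, then $z$ is terminal and we stop. Otherwise the following conditions hold, and we maintain them:
\begin{equation}\label{eq:invariant}
F_j(z)=c_j\ \text{ for }j<k,\qquad F_k(z)\le c_k,\qquad z\text{ has no $(k+1,-)$-chain}.
\end{equation}
If $F_k(z)=c_k$, the stage ends; after stage $d$ the filling is terminal. If $F_k(z)<c_k$ and $z$ has no $(k,+)$-chain, then $z$ is terminal. In the remaining case we pivot as follows.

Put $\sigma_l=(-1)^{k-l}$ and call the $(l,\sigma_l)$-chains \emph{admissible}. Let $e_1$ be the $\prec$-first $\sigma_1$-corner, and let $e_l$ be the $\prec$-first $\sigma_l$-corner with $e_{l-1}\prec e_l$. By induction, $e_l$ exists and $e_l\preceq g_l$ whenever $g_1,\dots,g_l$ is an admissible corner chain. By Lemma \ref{lem:corners}(a), this greedy procedure reaches $e_k$ exactly when there is a $(k,+)$-chain. Moreover, for $l\le k$,
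\begin{equation}\label{eq:greedy}
\text{no admissible chain $g_1,\dots,g_l$ of $z$ has $g_l\prec e_l$.}
\end{equation}
Indeed, Lemma \ref{lem:corners}(a) gives a corner $g_l'\succeq e_l$ comparable to $g_l$, which rules out $g_l\prec e_l$.

Let $u$ be an alternating vector on $e_1,\dots,e_k$ with $u(e_k)>0$. We move to $z'=z+tu$, increasing $t$ until $F_k(z')=c_k$ or some $e_l$ loses the type $\sigma_l$. By Lemma \ref{lem:corners}(b), $z'$ is a filling.

\emph{Claim. For every admissible chain $g_1,\dots,g_l$ of $z'$, there is an admissible chain of $z$ of length $l$ whose last square is $\preceq g_l$.}

By induction, $z$ has an admissible chain of length $l-1$ whose squares all precede $g_l$. If $g_l$ has type $\sigma_l$ for $z$, we append it. Otherwise the value at $g_l$ has changed, so $g_l=e_i$ for some $i$. Then \eqref{eq:greedy} forces $l-1<i$, and $e_1,\dots,e_l$ is the required chain. This proves the claim.

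In particular $z'$ satisfies \eqref{eq:invariant}. For $f\in P$ let $\lambda(f)\in\{0,\dots,k\}$ be the greatest length of an admissible chain whose squares are all $\preceq f$. By the claim, no $\lambda(f)$ increases in a pivot. Suppose that $e_l$ loses the type $\sigma_l$. Before the pivot, $\lambda(e_l)\ge l$. Afterwards an admissible chain of length $l$ cannot end at $e_l$, and by the claim and \eqref{eq:greedy} it cannot end before $e_l$. So $\lambda(e_l)$ drops. Stage $k$ therefore has at most $k|P|+1$ pivots.

It remains to bound the bit sizes. Suppose that $0<z(f)<1$ and that $f$ is not one of $e_1,\dots,e_k$. Being a corner of both types, $f$ is related by $\prec$ to each $e_l$. If $e_k\prec f$, there is a $(k+1,-)$-chain. Otherwise $f$ would have been preferred to the first $e_l$ with $f\prec e_l$. So all fractional values sit on $e_1,\dots,e_k$. After a pivot, either at most $k-1$ of them remain, or $F_k(z')=c_k$. In both cases they are the unique solution of a linear system whose data are entries of $c$ and sums of entries of the $v_e$.
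\end{proof}

\subsection{Large grids}
Let $S\supseteq S_0$ be a set of cuts. The blocks of $S$ contained in $P$ form a set $P_S$ of squares in a smaller grid. By multilinearity, the vectors $v_B=\sum_{e\in B}v_e$ are a Markov system on $P_S$. Let $B(e)$ be the block containing $e$. For a filling $z$ of $P_S$ we put $\hat z(e)=z(B(e))$. Then $F(\hat z)=F(z)$, but $\hat z$ need not be a filling.

Fix a terminal filling $z^*$ of $P$, which exists by Lemma \ref{lem:pivot}, and let $H$ be the set of cuts bordering its corners. The next lemma says that a coarse solution either solves the problem or helps to locate an element of $H$.

\begin{lemma}\label{lem:coarse}
Let $z$ be a terminal filling of $P_S$. If every corner of $z$ is a single square of $P$, then $\hat z$ is a terminal filling of $P$. Otherwise some cut of $H$ passes through a corner of $z$.
\end{lemma}
\begin{proof}
We use that $e\le f$ implies $B(e)\le B(f)$, and that $B\le B'$ implies $\min B\le\min B'$ and $\max B\le\max B'$.

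In the first case the blocks with fractional value are single squares, so $\hat z$ is a filling. If $e$ is a $+$corner of $\hat z$, take a $+$corner $\{a\}\le B(e)$ of $z$. Then $a\le e$, so $a=e$. The same holds for $-$corners. Hence every corner chain of $\hat z$ is a chain of $z$, and $\hat z$ is terminal.

Now assume that no cut of $H$ passes through a corner of $z$. By Proposition \ref{prop:terminal}(b), $u=z^*-\hat z$ is constant on each corner of $z$. We show that $u=0$.

Let $u(e)>0>u(f)$. Then $f<e$ is impossible because $z^*$ is a filling. If $e<f$, then $z(B(e))<1$ and $z(B(f))>0$ force $B(e)=B(f)$. This block would be a corner on which $u$ is not constant. So $u$ is separated.

Next let $u(e)>0$, take a $+$corner $B\le B(e)$ of $z$, and put $a=\min B\le e$. Either $a=e$ or $z^*(a)=1$, so $u(a)>0$, and hence $u>0$ on $B$. Since $a$ is comparable to $e$ and to every square of $B$, the run of $e$ contains $B$. Likewise each negative run contains a $-$corner of $z$.

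Suppose that $u\ne0$ has $r$ runs and last sign $\tau$. We have shown that $z$ has an $(r,\tau)$-chain. One square from each run gives an $(r,-\tau)$-chain of $z^*$. Neither filling has a $(d+1,-)$-chain, so $r\le d$. Applying \eqref{eq:terminal} to both gives $F_k(u)=0$ for $k<r$ and $\tau F_r(u)\le0$. This contradicts Lemma \ref{lem:sign}.

So $z^*=\hat z$. If $B$ is a $+$corner of $z$, then $\min B$ is a $+$corner of $z^*$. No cut bordering this square passes through $B$, so $B$ is a single square. The same holds for $-$corners, and we are in the first case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stairs}]
Give every cut the weight $1$, put $Q=600D^2$, and repeat the following round.
\begin{enumerate}
\item List the row cuts in order, followed by the column cuts, and let $W$ be their total weight. Let $S$ consist of $S_0$ and the cuts at which the running total first reaches $W/Q,2W/Q,\dots,W$.
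\item Compute a terminal filling $z$ of $P_S$ by Lemma \ref{lem:pivot}.
\item If all corners of $z$ are single squares, return $\hat z$. Otherwise double the weight of every cut that passes through a corner of $z$.
\end{enumerate}
The output is correct by Lemma \ref{lem:coarse}. A set of consecutive cuts outside $S$ has weight less than $W/Q$. Proposition \ref{prop:terminal}(b), applied to $P_S$, shows that the doubled cuts form at most $12D$ such sets. So the total weight grows by a factor of at most $1+1/(50D)$ in a round. On the other hand, each unsuccessful round doubles the weight of an element of $H$. After $T$ such rounds,
\[2^{T/(24D)}\le(n+M)\exp\bigl(T/(50D)\bigr).\]
Since $\ln2/24>1/50$, we get $T=O(D\log(n+M))$.

The weights are integers at most $2^T$, and they are constant on each of $O(DT)$ intervals of the list. So we can store them and carry out step (1) without writing the list down. Finally, $|P_S|=O(D^4)$.
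\end{proof}

\section{Inverting the Vandermonde map}\label{sec:invert}
Let $\phi(t)=(t^{\alpha_1},\dots,t^{\alpha_d})$. For a subdivision $0=t_0<\dots<t_M=1$, put $I_j=[t_{j-1},t_j]$ and
\[v_{(i,j)}=\phi(t_j)-\phi(t_{j-1})=\int_{I_j}\phi'(t)\,dt .\]
The generalized Vandermonde determinants $\det(s_l^{\alpha_b-1})_{b,l\le k}$ are positive for $0<s_1<\dots<s_k$. Integrating, we see that these vectors form a Markov system on $[n]\times[M]$. Sums over rectangles telescope.

A filling $z$ defines the point $x(z)\in\W_n$ with coordinates $\sum_jz(i,j)|I_j|$. Row $i$ contributes to $F(z)$ the value at $x(z)_i$ of the piecewise linear interpolant of $\phi$. For the \emph{uniform} subdivision $t_j=j/M$ we therefore have
\begin{equation}\label{eq:round}
\|F(z)-\nu_{n,\alpha}(x)\|\le n\alpha_d/M
\end{equation}
when $x=x(z)$. The same bound holds for any $x\in\W_n$ and its \emph{rounded filling} $z$, the $\{0,1\}$-valued filling obtained by rounding each $x_i$ down to a multiple of $1/M$.

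\subsection{Approximate inversion}
Let $E$ be the invertible integer matrix with columns $\phi'(1),\dots,\phi'(d)$. Let $\kappa$ be the least integer bounding the operator norms of $E$ and $E^{-1}$. Its bit size is polynomial in $\alpha_d$.

\begin{theorem}\label{thm:invert}
Given $n$, $\alpha$, $c\in\Q^d$ and a rational $\eps>0$, one can find $x\in\W_n$ with $\|\nu_{n,\alpha}(x)-c\|\le\eps$, or correctly report that $c\notin\A_{n,\alpha}$, in deterministic time polynomial in $\alpha_d$ and the bit size of the input. In the first case $x$ has $O(d)$ distinct coordinates. In the second case $\dist(c,\A_{n,\alpha})>\eps/(4\kappa^2)$.
\end{theorem}
\begin{proof}
The discrete image need not contain $\A_{n,\alpha}$, so we thicken it. Put $\eta=\eps/(2\kappa)$ and $\delta=\eps/(4\kappa^2)$, and take the uniform subdivision with $M=\lceil n\alpha_d/\delta\rceil$. Add the squares $(n+l,M+l)$ with vectors $2\eta\phi'(l)$, for $l\in[d]$. This is again a Markov system, with $|S_0|=2d$. Each new square is incomparable to all other squares, so its value in $[0,1]$ is unconstrained. Thus the target $c+\eta\sum_l\phi'(l)$ is attained exactly when some filling $z$ of $[n]\times[M]$ satisfies
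\[c-F(z)\in\eta E[-1,1]^d.\]
By Theorem \ref{thm:stairs} and Proposition \ref{prop:terminal}(a), we can decide this and find $z$ in polynomial time.

If $z$ exists, then $\|\nu_{n,\alpha}(x(z))-c\|\le\eta\kappa+\delta\le\eps$, and $x(z)$ has $O(d)$ distinct coordinates by Proposition \ref{prop:terminal}(b). If $\dist(c,\A_{n,\alpha})\le\delta$, then some rounded filling has $\|c-F(z)\|\le2\delta=\eta/\kappa$, so $z$ exists.
\end{proof}

\begin{remark}
Much of the geometry of the Vandermonde map extends to weighted power sums $\sum_iw_ix_i^k$, but the analogous problem on the cube is NP-hard already for $d=2$. For positive integers $w_i$ and $b$, the system $\sum_iw_ix_i=\sum_iw_ix_i^2=b$ is solvable in $[0,1]^n$ if $b$ is a subset sum of the $w_i$. Conversely, a solution with error at most $\eps$ has $\sum_iw_i\min\{x_i,1-x_i\}\le4\eps$. So for $\eps<1/5$ it rounds to a subset with sum $b$.
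\end{remark}

\subsection{Vandermonde varieties}
\begin{theorem}\label{thm:error}
For $c\in\A_{n,\alpha}$ the set $V(c)$ is connected, and for every $y\in\W_n$ there is $x\in V(c)$ with
\[\frac1n\sum_{i=1}^n|x_i-y_i|\le22\left(\frac{\|\nu_{n,\alpha}(y)-c\|}{n}\right)^{1/\alpha_d}.\]
\end{theorem}

The exponent is optimal for $n\ge d$. To see this, take two points with $p_{\alpha_1}\le1$ whose images differ only in the last coordinate, and scale both by $\lambda\to0$. The distance to the variety scales like $\lambda$ and the residual like $\lambda^{\alpha_d}$. For the proof we need a standard estimate of Remez type.

\begin{lemma}\label{lem:remez}
Let $q$ be a polynomial of degree less than $a$ whose coefficients have $\ell_1$-norm at least $1$. Let $g:[0,1]\to[0,1]$ be measurable with integral $m$. Then $\int_0^1g|q|\ge(m/22)^a$.
\end{lemma}
\begin{proof}
We may assume $m>0$ and $b:=a-1\ge1$. It suffices to show that the subset of $[0,1]$ where $|q|\le(m/22)^b$ has measure less than $m/2$. Otherwise it contains $b+1$ points with consecutive gaps at least $m/(2b)$. Lagrange interpolation at these points bounds the $\ell_1$-norm of the coefficients of $q$ by
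\[\Bigl(\frac m{22}\Bigr)^b\sum_{j=0}^b\frac{2^b(2b/m)^b}{j!\,(b-j)!}=\frac{(8b/22)^b}{b!}\le\Bigl(\frac{8\mathrm e}{22}\Bigr)^b<1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:error}]
Fix $x^0\in V(c)$. Let $z^0$ and $z^1$ be the rounded fillings of $x^0$ and $y$. Let $Z_M$ be the connected component of $z^0$ in the compact set of fillings with $F(z)=F(z^0)$. Choose $z\in Z_M$ minimizing the $\ell_1$-norm of $u=z^1-z$.

The function $u$ has at most $d$ runs. Otherwise Lemma \ref{lem:corners}(c) gives a corner chain of $z$ in the first $d+1$ runs. A small step along an alternating vector on this chain, with the same signs as $u$, stays in $Z_M$ and decreases the norm.

Suppose that $u$ has $r\ge1$ runs. They occupy successive groups of columns, which we separate by $r-1$ points of $(0,1)$. Take $q=\sum_{k\le r}q_kt^{\alpha_k-1}$ vanishing at these points, with $\sum|q_k|=1$. By Descartes' rule these zeros are simple and are the only positive zeros. So we may assume that $q$ has the sign of $u$ on every column where $u\ne0$. Let $g=\frac1n\sum_i|u(i,j)|$ on $I_j$. Then
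\[n\int_0^1g|q|=\sum_{k\le r}\frac{q_k}{\alpha_k}F_k(u)\le\|F(u)\|.\]
By Lemma \ref{lem:remez},
\[\frac1n\sum_i|x(z)_i-x(z^1)_i|\le\int_0^1g\le22\left(\frac{\|F(z^1)-F(z^0)\|}n\right)^{1/\alpha_d},\]
and this also holds if $u=0$.

As $M\to\infty$, a subsequence of the compact connected sets $x(Z_M)$ converges in the Hausdorff metric. By \eqref{eq:round}, the limit is a connected subset of $V(c)$. It contains $x^0$ and a point $x$ satisfying the asserted inequality. If $y\in V(c)$, then $x=y$, so $V(c)$ is connected.
\end{proof}

\begin{corollary}\label{cor:range}
Let $c\in\A_{n,\alpha}\cap\Q^d$ and $i\in[n]$. Then $\{x_i:x\in V(c)\}$ is an interval. Its endpoints can be computed to within $\eps$ in time polynomial in $\alpha_d$ and the bit sizes of $n$, $c$ and $\eps$.
\end{corollary}
\begin{proof}
For a dyadic $s\in[0,1]$, modify the proof of Theorem \ref{thm:invert} as follows. Enlarge $M$ so that $sM$ is an integer, and delete the squares $(i',j)$ with $i'\le i$ and $t_j>s$. This adds at most two cuts to $S_0$. The fillings of the remaining part of $[n]\times[M]$, extended by zero, are those with $x(z)_i\le s$, and rounding preserves this constraint. So the theorem holds with the extra constraint $x_i\le s$.

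We apply it with accuracy $n(\eps/(44n))^{\alpha_d}$. By Theorem \ref{thm:error} we learn either that $\min_{V(c)}x_i>s$ or that $\min_{V(c)}x_i\le s+\eps/2$. Bisection gives the lower endpoint. For the upper endpoint, delete the squares with $i'\ge i$ and $t_j\le s$, and subtract their vectors from the target.
\end{proof}

\section{Exact membership}\label{sec:exact}
From now on $\alpha=(1,\dots,d)$ and $d\ge2$. We prove the following two theorems.

\begin{theorem}\label{thm:loglog}
Given $n$, $c\in\R^d$ and a positive integer $N$, one can find $x\in\W_n$ with $\|\nu_{n,d}(x)-c\|\le2^{-N}$, or correctly report that $c\notin\A_{n,d}$, with a number of operations polynomial in $d$, $\log n$ and $\log N$.
\end{theorem}

\begin{theorem}\label{thm:exact}
For $c\in\Q^d$ of bit size $L$, whether $c\in\A_{n,d}$ can be decided with a number of operations polynomial in $d$, $\log n$ and $L$. On a Turing machine it can be decided in time $d^{O(d)}(L+\log n)^{O(1)}$.
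\end{theorem}

The algorithm uses only rational constants. By \cite{ABKM}, the problem therefore lies in $\mathrm{P}^{\mathrm{PosSLP}}$, and hence in the counting hierarchy.

The idea is that Theorem \ref{thm:stairs} accepts any subdivision with exponentially many points. We use subdivisions that accumulate geometrically at the current guesses for the solution. As in univariate root finding, clusters of coordinates are located through their means.

\subsection{The iteration}
Put
\[K=n(100d)^d,\qquad\theta=\bigl(2^{-N}/(ndK)\bigr)^d .\]
We maintain a finite set $C\subset[0,1]$ of \emph{centres}, starting from $\{0,1\}$. Let $\ell=K^2\lceil\log_2(K^2/\theta)\rceil$. Between consecutive centres $a<b$ we insert the points $a+(b-a)\lambda$ and $b-(b-a)\lambda$, where $\lambda=\frac12(1+K^{-2})^{-l}$ and $0\le l\le\ell$. In the resulting subdivision,
\begin{equation}\label{eq:mesh}
|I_j|\le K^{-2}\max\{\dist(t,C),\theta\}\qquad\text{for all }t\in I_j .
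\end{equation}
Here $\log\ell$ is polynomial in $d$, $\log n$ and $\log N$, and each $t_j$ can be computed by repeated squaring.

In one \emph{round} we compute a terminal filling $z$ of $[n]\times[M]$ for the target $c$, and put $x=x(z)$. If $\|\nu_{n,d}(x)-c\|\le2^{-N}$, we stop. Otherwise, for all coordinate values $a\le b$ of $x$, we add to $C$ the mean of those $x_i$ that lie in $[a,b]$. By Proposition \ref{prop:terminal}(b) these are $O(d^2)$ new centres.

For the analysis we assume $c\in\A_{n,d}$ and fix a pre-image $x^*$ as in the next lemma.

\begin{lemma}\label{lem:star}
Every $c\in\A_{n,d}$ has a pre-image $x^*\in\W_n$ with $O(d)$ distinct coordinates such that there are no $i_1<\dots<i_{d+1}$ and $0<s_1<\dots<s_{d+1}<1$ with $(-1)^{d+1-l}(x^*_{i_l}-s_l)>0$ for all $l$.
\end{lemma}
\begin{proof}
Let $x^*$ be a limit point of the outputs in Theorem \ref{thm:invert} as $\eps\to0$. Suppose that such $i_l$ and $s_l$ exist. For outputs close to $x^*$ and $M$ large, the squares in row $i_l$ and in a column containing $s_l$ form a $(d+1,-)$-chain. A terminal filling has no such chain.
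\end{proof}

Each round makes progress on at least one coordinate of $x^*$.

\begin{proposition}\label{prop:progress}
In each round there is a coordinate $\xi$ of $x^*$ with the following properties, where $\delta=\dist(\xi,C)$.
\begin{enumerate}
\item[(a)] If $\delta\le\theta$, the algorithm stops in this round.
\item[(b)] If it does not stop, some new centre is within $\delta/(4K)$ of $\xi$.
\item[(c)] Suppose that it does not stop, and that each $|x_i^*-\xi|$ is at most $\gamma$ or at least $G$, where $\gamma\le\delta/(2K)$ and $G\ge\delta$. Then some new centre is within $\gamma+\delta^2/(KG)$ of $\xi$.
\end{enumerate}
\end{proposition}
\begin{proof}
All integrals are over $[0,1]$.

\emph{Step 1: a filling close to $x^*$.} Let $\chi_i$ be the indicator function of $[0,x_i^*]$, and let $N_j$ be the mean of $\sum_i\chi_i$ on $I_j$. Let $z^\circ(i,j)$ be the point of $[0,1]$ nearest to $N_j-(n-i)$. Then
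\begin{equation}\label{eq:circ}
z^\circ(i,j)=1\ \text{ if }t_j\le x_i^*,\qquad z^\circ(i,j)=0\ \text{ if }t_{j-1}\ge x_i^* .
\end{equation}
It follows that $z^\circ$ is a filling. By Lemma \ref{lem:star} it has no $(d+1,-)$-chain.

Let $w_i$ be the step function equal to $z(i,j)-z^\circ(i,j)$ on $I_j$, and let $S_i$ be the segment between $x_i$ and $x_i^*$. Then $|w_i|=1$ on the intervals $I_j\subseteq S_i$, and $w_i=0$ on those disjoint from $S_i$. Put $w=\sum_iw_i$. Since $z-z^\circ$ is separated, $|w|=\sum_i|w_i|$.

Choose an interval $I(i)$ of the subdivision containing $x_i^*$, and call its length $h_i$. Let $\omega_i$ be the mean of $\chi_i$ on $I(i)$ minus $\chi_i$, extended by zero outside $I(i)$. Put $\omega=\sum_i\omega_i$. As $\int\omega_i=0$ and $|\omega_i|\le1$, every polynomial $f$ satisfies
\begin{equation}\label{eq:dipole}
\Bigl|\int\omega_if\Bigr|\le h_i^2\max_{I(i)}|f'| .
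\end{equation}
By construction, $F_k(z)-c_k=\int kt^{k-1}(w+\omega)$ for $k\le d$.

\emph{Step 2: a test polynomial.} There is $q=\prod_{a=1}^m(t-\zeta_a)$, with $1\le m<d$ and $\zeta_a\in[0,1]$, such that
\begin{equation}\label{eq:test}
\int(w+\omega)f=0\ \text{ whenever }\deg f<m,\qquad\int|wq|\le\Bigl|\int\omega q\Bigr| .
\end{equation}
If $w=0$, take $q=t$. Otherwise let $z-z^\circ$ have $r$ runs and last sign $\tau$. Then $z^\circ$ has an $(r,\tau)$-chain and $z$ has an $(r,-\tau)$-chain, so $r\le d$. By \eqref{eq:terminal}, $F_k(z)=c_k$ for $k<r$ and $\tau(F_r(z)-c_r)\le0$. Let $m=r-1$, and let the $\zeta_a$ separate the columns of the runs. Then $\tau wq\ge0$ and $\tau\int(w+\omega)q\le0$, which gives \eqref{eq:test}. The case $m=0$ would give $w=0$.

Now define
\[\mu_i=h_i^2\max_b\prod_{a\ne b}\bigl(|x_i^*-\zeta_a|+h_i\bigr).\]
Choose $i_0$ maximizing $\mu_i$, and put $\xi=x_{i_0}^*$, $h=h_{i_0}$ and $\mu=\mu_{i_0}>0$. By \eqref{eq:dipole} and \eqref{eq:test},
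\begin{equation}\label{eq:master}
\int|wq|\le\Bigl|\int\omega q\Bigr|\le nd\mu .
\end{equation}

\emph{Step 3: proof of (a).} Here $h\le\theta$, so $\mu\le2^d\theta^2$. For every $i$ we have $h_i^d\le\mu_i\le\mu$, and $\int|w_i|\le22(nd\mu)^{1/d}$ by Lemma \ref{lem:remez}. Hence
\[|x_i-x_i^*|\le\int|w_i|+h_i\le23(nd\mu)^{1/d}\le K\theta^{1/d}.\]
So $\|\nu_{n,d}(x)-c\|\le ndK\theta^{1/d}=2^{-N}$.

\emph{Step 4: proof of (b).} By (a) we have $\delta>\theta$. Put $R=\delta/K$ and $U(\rho)=[\xi-\rho,\xi+\rho]$. By \eqref{eq:mesh} we have $h\le R/K$, and for $\rho\ge R$ every $I_j$ that meets $U(\rho)$ has length at most $(\delta+\rho)/K^2\le\rho/16$. We claim that
\begin{equation}\label{eq:short}
|S_i\cap U(\rho)|<\rho/4\qquad\text{for all $i$ and all }\rho\ge R .
\end{equation}
Otherwise $|w_i|=1$ on a subset of $U(\rho)$ of measure at least $\rho/8$. On a part of it of measure at least $\rho/16$, all $|t-\zeta_a|$ are at least $\rho/(32d)$. There we have
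\[|\xi-\zeta_a|+\rho\le|t-\zeta_a|+2\rho\le65d\,|t-\zeta_a| .\]
Consequently
\[\int|wq|\ge\frac{\rho}{16(65d)^d}\prod_a\bigl(|\xi-\zeta_a|+\rho\bigr)\ge\frac{\rho^2\mu}{16(65d)^dh^2}\ge\frac{K^2\mu}{16(65d)^d}>nd\mu,\]
contrary to \eqref{eq:master}. This proves \eqref{eq:short}. With $i=i_0$ and $\rho=R$ it shows that the new centre $x_{i_0}$ is within $R/4$ of $\xi$.

\emph{Step 5: proof of (c).} Let $J=\{i:|x_i^*-\xi|\le\gamma\}$. We have $\gamma\le R/2$ and $G\ge KR$. For $i\in J$, \eqref{eq:short} with $\rho=R$ gives $S_i\subseteq U(3R/4)$. So $I(i)$ and the support of $w_i$ lie in $U(R)$, and $h_i\le R$. For $i\notin J$, \eqref{eq:short} with $\rho=G$ shows that $S_i$ misses $U(3G/4)$, so $w_i$ vanishes on $U(G/2)$. In particular, the mean of the $x_i$ with $i\in J$ is a new centre.

No interval $I_j$ contains both an $x_i^*$ with $i\in J$ and one with $i\notin J$. By \eqref{eq:circ}, the identity $z^\circ(i,j)|I_j|=\int_{I_j}\chi_i$ thus holds for all $i\in J$ or for all $i\notin J$. It also holds after summing over all $i$, so it holds after summing over $J$. Therefore
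\begin{equation}\label{eq:mean}
\sum_{i\in J}(x_i-x_i^*)=\sum_{i\in J}\int w_i .
\end{equation}

Write $q=q_0q_1$, where $q_0$ collects the factors with $|\xi-\zeta_a|<G/4$ and $q_1$ the others. Put $\beta=2^{d+2}R^2|q_1(\xi)|/G$. Then
\begin{equation}\label{eq:beta}
R^2|q_1'(t)|\le d\beta\ \text{ for }t\in U(R),\qquad\mu\le\beta|q_0(t)|\ \text{ for }t\in\R\setminus U(G/2).
\end{equation}
The first bound holds because each factor of $q_1$ satisfies $|t-\zeta_a|\le2|\xi-\zeta_a|$ and $|\xi-\zeta_a|\ge G/4$. For the second, let $y_a=|t-\zeta_a|$ for the factors of $q_0$ and $y_a=|\xi-\zeta_a|$ for those of $q_1$. Then $y_a\ge G/4$ and $|\xi-\zeta_a|+h\le2y_a$ for all $a$, while $\prod_ay_a=|q_0(t)q_1(\xi)|$.

We now use the identity
\[q_1(\xi)\sum_{i\in J}\int w_i=\int(w+\omega)q_1-\sum_{i\notin J}\int w_iq_1-\sum_i\int\omega_iq_1-\sum_{i\in J}\int w_i\bigl(q_1-q_1(\xi)\bigr),\]
and bound the absolute values of its four terms by \eqref{eq:dipole}, \eqref{eq:master} and \eqref{eq:beta}.
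\begin{itemize}
\item The first term vanishes by \eqref{eq:test} unless $q_0=1$. In that case it is at most $2nd\mu\le2nd\beta$.
\item The second is at most $(\beta/\mu)\int|wq|\le nd\beta$.
\item In the third, each summand is at most $d\beta$. For $i\in J$ use the first bound in \eqref{eq:beta}. For $i\notin J$ use
\[|q_0(x_i^*)|\,h_i^2\max_{I(i)}|q_1'|\le d\mu_i\le d\mu\le d\beta|q_0(x_i^*)| .\]
\item In the fourth, each summand is at most $2R^2\max_{U(R)}|q_1'|\le2d\beta$.
\end{itemize}
So \eqref{eq:mean} has absolute value at most $6nd\,2^{d+2}R^2/G\le KR^2/G=\delta^2/(KG)$. The mean of the $x_i^*$ with $i\in J$ is within $\gamma$ of $\xi$, and (c) follows.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:loglog} and \ref{thm:exact}}
\begin{proof}[Proof of Theorem \ref{thm:loglog}]
Let $c\in\A_{n,d}$, and consider a round in which the algorithm does not stop, so that $\delta>\theta$. Among the distances $|x_i^*-\xi|$, let $\gamma$ be the largest one below $\delta$. Let $G$ be the next larger one, or $G=1$ if there is none. The pair $(\xi,\gamma)$ determines $G$ and takes $O(d^2)$ values.

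Let $\delta_1,\dots,\delta_s$ be the successive values of $\delta$ in the rounds with a given pair. They all lie in $(\max\{\gamma,\theta\},G]$. Centres are never removed, so $\delta_{l+1}\le\delta_l/(4K)$ by Proposition \ref{prop:progress}(b). For $l\le s-2$ this gives $\gamma<\delta_{l+2}\le\delta_{l+1}/(4K)$. So part (c) applies and gives $\delta_{l+1}\le\delta_{l+1}/2+\delta_l^2/(KG)$, whence
\[\delta_{l+1}/G\le\tfrac12(\delta_l/G)^2 .\]
Thus $s=O(\log\log(1/\theta))$, and the algorithm stops within $O(d^2\log\log(1/\theta))$ rounds. If it has not stopped by then, we report that $c\notin\A_{n,d}$. The number of centres, and hence $\log M$, stays polynomial in $d$, $\log n$ and $\log N$. So does the cost of a round, by Theorem \ref{thm:stairs}.
\end{proof}

We use the following bound of Jeronimo, Perrucci and Tsigaridas \cite[Theorem 1]{JPT}. Let $T\subset\R^r$, $r\ge2$, be compact, connected and defined by $s$ weak polynomial inequalities. Suppose that these polynomials and a polynomial $g$ have integer coefficients of absolute value at most $H$, and degree at most an even number $\Delta$. If $\min_Tg\ne0$, then
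\[|\min\nolimits_Tg|\ge\bigl(2^{4-r/2}\max\{H,2r+2s\}\,\Delta^r\bigr)^{-r2^r\Delta^r}.\]
Take $r=O(d)$ positive integers $m_1,\dots,m_r\le m$. Let $T$ be the cube $[0,1]^r$ or the simplex $\{y\ge0:\sum_lm_ly_l\le1\}$. Let $\Sigma$ be the image of $T$ under some of the polynomials $\sum_lm_ly_l^k$, $k\le d$. For a rational point $c\notin\Sigma$ of bit size $L$, apply the bound to the squared Euclidean distance to $c$, after clearing denominators and adding dummy variables if $r<2$. This gives
\begin{equation}\label{eq:sep}
\log_2\bigl(1/\dist(c,\Sigma)\bigr)\le\Gamma\,(L+\log_2m),\qquad\text{where }\Gamma=d^{O(d)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By Lemma \ref{lem:star}, $\A_{n,d}$ is a union of sets $\Sigma$ with $m=n$. So for $N>\Gamma(L+\log_2n)$, the point $c$ lies in $\A_{n,d}$ as soon as it is within $2^{-N}$ of it. Apply Theorem \ref{thm:loglog} for the first statement, and Theorem \ref{thm:invert} with $\eps=2^{-N}$ for the second.
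\end{proof}

\section{Membership at infinity}\label{sec:limit}
The set $\Pi_d$ is not semialgebraic for $d\geq3$, so quantifier elimination does not apply to it. Running times in this section are those of a Turing machine.

\begin{theorem}\label{thm:limit}
Given $c\in\Q^{d-1}$ of bit size $L$ and a rational $\eps>0$, one can find a point of $\bigcup_n\Pi_{n,d}$ within $\eps$ of $c$, or correctly report that $c\notin\Pi_d$, in polynomial time. Whether $c\in\Pi_d$ can be decided in time $d^{O(d^2)}L^{O(1)}$.
\end{theorem}
\begin{proof}
Nonnegative numbers that are at most $1/n$ and have sum at most $1$ contribute between $0$ and $1/n$ to each $p_k$ with $k\ge2$. In a probability vector, keep the $n$ largest coordinates and replace the others by $n$ equal coordinates with the same sum. This shows that every point of $\Pi_d$ is within $1/n$ of $\Pi_{2n,d}$.

Assume $\eps<1$, and put $\eps'=\eps/(d+1)$ and $n=\lceil4\kappa^2/\eps'\rceil$. Apply Theorem \ref{thm:invert} to $(1,c)$ with $2n$ variables and accuracy $\eps'$. If $c\in\Pi_d$, it returns a point. Whenever it returns a point $x$, the probability vector $x/p_1(x)$ is within $\eps'$ of $x$ in the $\ell_1$-norm, so its image is within $(d+1)\eps'=\eps$ of $c$. This proves the first statement.

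For the second it suffices to show that $c\notin\Pi_d$ implies $\log_2(1/\dist(c,\Pi_d))\le d^{O(d^2)}L$. Consider any point of $\bigcup_n\Pi_{n,d}$, and let $\eta$ be its distance to $c$. By Lemma \ref{lem:star} it has a pre-image with $r=O(d)$ distinct coordinates. Order their multiplicities as $m_1\le\dots\le m_r$, and put $m_0=1$. For $0\le j\le r$ let
\[\Sigma_j=\Bigl\{\Bigl(\sum_{l=1}^jm_ly_l^k\Bigr)_{k=2}^d:\ y\ge0,\ \sum_{l=1}^jm_ly_l\le1\Bigr\},\qquad\eta_j=\dist(c,\Sigma_j).\]
Spreading the missing mass over many equal coordinates shows that $\Sigma_j\subseteq\Pi_d$. So \eqref{eq:sep} gives $\log_2(1/\eta_j)\le\Gamma(L+\log_2m_j)$.

A coordinate of multiplicity at least $m_{j+1}$ is at most $1/m_{j+1}$. Hence $\eta_j\le\eta+1/m_{j+1}$ for $j<r$, and $\eta_r\le\eta$. Let $j$ be the first index with $\eta_j\le2\eta$. For $l<j$ we have $1/m_{l+1}\ge\eta_l/2$, so
\[\log_2m_{l+1}\le1+\Gamma(L+\log_2m_l).\]
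After at most $r$ steps we get $\log_2m_j\le d^{O(d^2)}L$. Since $\eta\ge\eta_j/2$, the required bound follows.
\end{proof}

\section{Conclusion and open questions}
Polynomial inequalities between traces are undecidable when the size of the matrices is unbounded. We have seen that prescribing the traces is nevertheless a tractable problem, and that the Vandermonde map can be inverted to any accuracy in polynomial time. We did not try to optimize the degrees of the polynomial bounds.

Three questions remain. First, can exact membership in $\A_{n,d}$ be decided with polynomially many bit operations when $d$ varies, or is it as hard as PosSLP? Second, can exact membership in $\Pi_d$ be decided in polynomial time in the unit-cost model? Our argument allows doubly exponential multiplicities. Third, is there a polynomial-time algorithm for the traces of powers of a unitary matrix? There the staircases live on a cylinder, where the order $\prec$ has no starting point.

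\end{document}
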